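\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
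\DeclareMathOperator{\tr}{tr}

\title{Deterministic particle approximation for Fokker--Planck equations without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We approximate Fokker--Planck and McKean--Vlasov equations on $\Rd$ by deterministic particles whose number is polynomial in $d$. The Laplacian is replaced by transport along an entropically regularised score-matching estimator, and only the initial positions are random. For any external drift with three bounded derivatives, $O(d^3\delta^{-3}\log(2Md/\delta))$ particles reproduce $M$ prescribed smooth observables with accuracy $\delta$ on a bounded time interval. Polynomially many particles also suffice in the presence of a mean-field interaction, and for all one-dimensional projections at once. We assume no convexity and nothing about the score of the solution. For local interactions on graphs of bounded degree, explicit versions of the method need a number of particles independent of $d$. For trigonometric potentials at high temperature they sample the Gibbs measure at a rate better than Monte Carlo. In contrast, we show that the blob method needs $e^{cd}$ particles for the heat equation, whatever the bandwidth. The main estimate says that whenever the particles fail to satisfy the equation weakly, their flow expands volume in configuration space.
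\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of particles needed to simulate diffusion without noise when the dimension is large. We consider
\begin{equation}\label{eq:FP}
\partial_t\rho=\Delta\rho-\dv\big(\rho\,(b+K*\rho)\big)\qquad\text{in }\Rd,\tag{FP}
\end{equation}
where $b$ and $K$ are smooth vector fields. The choice $b=-\nabla V$, $K=-\nabla W$ gives the linear diffusion case of the equations studied by Carrillo, Esposito, Skrzeczkowski and Wu in \cite{CESW}, which is our starting point.

\smallskip
A principal motivation in \cite{CESW} is to sample a Gibbs measure $\pi\propto e^{-V}$ by a system of ODEs instead of the Langevin dynamics. In statistics and in statistical mechanics $d$ is large, and the Langevin dynamics copes well with this. Indeed, $O(\delta^{-2}\log 2M)$ independent trajectories give the averages of $M$ bounded observables with accuracy $\delta$, in any dimension. We ask whether a deterministic particle approximation of \eqref{eq:FP} can also avoid an exponential dependence on $d$.

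\smallskip
Deterministic methods write $\Delta\rho=\dv(\rho\nabla\log\rho)$ and replace the score $\nabla\log\rho$ by an expression that makes sense for empirical measures. The classical choice is based on a mollifier $\chi_\eps$ of width $\eps$, see \cite{DM,Oel,LMG,CCP}. For the heat equation, \cite{CESW} proves convergence of the blob method
\begin{equation}\label{eq:blob}
\partial_t\mu=\dv\big(\mu\,\nabla\chi_\eps*\log(\chi_\eps*\mu)\big)
\end{equation}
when the number of particles $N$ is at least exponential in a power of $1/\eps$. A related regularisation is treated in \cite{CJT}. Algebraic scalings have since been reached in several neighbouring problems. Agazzi, Bruno, Pasqualotto and Rigollet \cite{ABPR} obtain the rate $N^{-2/5}$ for a diffusion velocity method on the circle. Kim and Park \cite{KP} derive porous medium equations with exponent at least $2$, from particles with possibly vanishing noise, under the condition $N\eps^d\to\infty$. Deng, Gangbo and Wang \cite{DGW} treat implicit particle schemes under the same condition. This scaling is still exponential in $d$. We show in Theorem \ref{thm:lower} that for \eqref{eq:blob} the obstruction is real: with the globally supported kernels of \cite{CESW}, and for every $\eps$, even one-dimensional marginals are wrong unless $N\gtrsim e^{cd}$.

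\smallskip
A second family of methods fits the score to the current particles by minimising Hyv\"arinen's loss \cite{Hyv}. It was introduced with kernels by Maoutsa, Reich and Opper \cite{MRO} and with neural networks by Boffi and Vanden-Eijnden \cite{BVE}, see also \cite{Shen,LWX}. The error estimates we know for these methods are conditional on an accurate fit of the score. As pointed out in \cite{HSX}, this implicitly requires strong structural assumptions, since the score has to be learned in high dimension from few points. Moreover, the points are not independent samples, because they have been moved by the previous fits.

\smallskip
We prove unconditional estimates for a method of the second family. For each coordinate $j$ we fix a probability measure $\nu_j$ on a set of smooth functions, called the dictionary. Given parameters $\eps$ and $\kappa$, we replace $\partial_j\log\mu$ by
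\begin{equation}\label{eq:score}
s_j[\mu]=\frac1\eps\int g\diff q(g),\qquad\text{where $q$ minimises}\quad \int_\Rd\Big(\frac12s_j^2+\partial_js_j\Big)\diff\mu+\frac1\kappa\,\mh(q|\nu_j),
\end{equation}
and $\mh(\cdot|\cdot)$ is the relative entropy. The resulting nonlocal equation is
\begin{equation}\label{eq:NLFP}
\partial_t\mu=\dv(\mu\,s[\mu])-\dv\big(\mu\,(b+K*\mu)\big).\tag{NLFP}
\end{equation}
It is solved by $\mu_t=\frac1N\sum_i\delta_{x^i(t)}$ when
\begin{equation}\label{eq:ODE}
\dot x^i=b(x^i)+K*\mu_t(x^i)-s[\mu_t](x^i),\qquad i=1,\dots,N.
\end{equation}
The initial positions are drawn independently from $\rho_0$, and no randomness is used afterwards.

\smallskip
Our main result concerns general drifts with three bounded derivatives. Let $\mB$ be a finite family of such drifts and $\mF$ a finite family of smooth observables. For $K=0$ and a dictionary made of residual networks, Theorem \ref{thm:general} states that, for every drift in $\mB$,
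\begin{equation}\label{eq:main}
\E\sup_{t\le T}\max_{f\in\mF}\Big|\int_\Rd f\diff(\mu_t-\rho_t)\Big|\le\delta
\qquad\text{as soon as}\qquad
N\ge C\,\frac{d^3}{\delta^3}\,\log\frac{2|\mB||\mF|d}{\delta},
\end{equation}
with $C$ independent of $d$. The two families may be exponentially large. For instance, one regularisation of the Laplacian serves for all admissible drifts and observables that can be specified by $P$ bits, with $N$ linear in $P$. Theorem \ref{thm:MV} gives a polynomial bound for $K\neq0$. Corollary \ref{cor:sliced} gives polynomial bounds for all one-dimensional projections simultaneously, and for sampling strongly log-concave measures in this sense.

\smallskip
When the coordinates interact along a graph of bounded degree, the dictionary can be elementary and $N$ can be independent of $d$. With Gaussian bumps in nearby coordinates, the particles track the local marginals of $\rho_t$, on average over the sites, at any temperature (Theorem \ref{thm:local}). For trigonometric potentials such as the XY model, finitely many Fourier modes give an algebraic rate in $N$. At high temperature the long-time error is $N^{-\theta}$, where $\theta\to1$ as the temperature grows, uniformly in $d$ (Theorem \ref{thm:trig}). In this regime the deterministic particles are more accurate than exact independent samples.

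\smallskip
The proofs rest on two observations. First, the particles do not need to know the score. By duality, it is enough that the integration by parts formula $\int(s_jg+\partial_jg)\diff\mu_t=0$ holds approximately when $g$ is a derivative of a solution of the backward equation. Second, when this formula fails, the vector field in \eqref{eq:ODE} has a large positive divergence on $\R^{dN}$ (Lemma \ref{lem:div}). By Liouville's formula this cannot persist along a typical trajectory (Theorem \ref{thm:dissipation}). We never compare \eqref{eq:ODE} with a continuum solution of \eqref{eq:NLFP}, which is the step that produces the exponential scaling in \cite{CESW}.

\smallskip
The use of the joint law of deterministic particles is due to Banerjee, Balasubramanian and Ghosal \cite{BBG}, for Stein variational gradient descent; see also \cite{Bal,KP}. The work closest to ours is that of He, Balasubramanian, Banerjee and Ghosal \cite{HBBG}, who apply it to a ridge-regularised kernel method. They bound a time-averaged regularised Fisher information. Under a source condition on the score along the trajectory, they deduce that the expected, time-averaged empirical measure approaches equilibrium. Here the empirical measure itself follows the time-dependent solution and there is no source condition. The entropic penalty is what makes the dependence on the size of the dictionary logarithmic. The principle that a simple function can imitate an arbitrary one against a limited class of tests is familiar from \cite{TTV}. The representation of backward solutions by networks built from Euler steps comes from \cite{JSW}, and local kernels were proposed for Stein methods in \cite{WZL,Zhuo}.

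\smallskip
Like \cite{CESW}, we count particles and work in continuous time. For general drifts the averages over the dictionary are high-dimensional integrals, and we do not claim that they are cheaper than simulating the diffusion. For local interactions, one evaluation of the velocity consists of $d$ convex problems whose size does not depend on $d$. We do not know whether the exponents in \eqref{eq:main} are optimal, and we do not treat nonlinear diffusion.

\smallskip
Section \ref{sec:prelim} fixes the notation and the assumptions. In Section \ref{sec:nonlocal} we construct the particle flow and prove the main estimate. Section \ref{sec:general} treats general drifts and Section \ref{sec:local} local interactions. The lower bound for the blob method is proved in Section \ref{sec:lower}, and Appendix \ref{sec:appendix} collects three elementary lemmas.

\section{Preliminaries}\label{sec:prelim}

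For a probability measure $\rho$ on $\Rd$ we write $m_2(\rho)=\int|x|^2\diff\rho$ and $\mh[\rho]=\int\rho\log\rho\diff x$. The Wasserstein distances of order $2$ and $1$ are $d_W$ and $d_1$, and $\gamma$ is the standard Gaussian measure. The relative entropy $\mh(q|\nu)=\int\log\frac{\diff q}{\diff\nu}\diff q$ satisfies the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\int\psi\diff q\le\mh(q|\nu)+\log\int e^{\psi}\diff\nu
\end{equation}
for $\psi$ bounded below. For bounded $\psi$, equality holds if and only if $q\propto e^\psi\nu$. For a scalar or vector valued map $F$ of class $C^3$ we set
\[
[F]_3:=\max_{1\le k\le3}\ \sup_{x\in\Rd}\|D^kF(x)\|,
\]
where $\|\cdot\|$ is the Euclidean operator norm of a multilinear map. We fix $L\ge1$ and assume throughout:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $b,K\in C^3(\Rd;\Rd)$ satisfy $[b]_3,[K]_3\le L$ and $|b(0)|,|K(0)|\le L\sqrt d$;
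\item\label{A2} $m_2(\rho_0)\le Ld$ and $\mh[\rho_0]\le Ld$.
\end{enumerate}
Unless stated otherwise, $C$ denotes a constant depending only on $L$, and $C_T$ a constant of the form $e^{C(1+T)}$. No constant depends on $d$ or $N$.

The solution $\rho_t$ of \eqref{eq:FP} is the law of the unique solution of
\[
\diff Y_t=(b+K*\rho_t)(Y_t)\diff t+\sqrt2\diff B_t,\qquad Y_0\sim\rho_0,
\]
see \cite{Szn}. We write $\mL_t:=\Delta+(b+K*\rho_t)\cdot\nabla$. By It\^o's formula, $\frac{\diff}{\diff t}\int u\diff\rho_t=\int\mL_tu\diff\rho_t$ whenever $[u]_3<\infty$.

\begin{lem}\label{lem:rho}
For $t,\tau\in[0,T]$ we have $m_2(\rho_t)+\mh(\rho_t|\gamma)\le C_Td$ and $d_W^2(\rho_t,\rho_\tau)\le C_Td\,|t-\tau|$.
\end{lem}
\begin{proof}
For any probability measure $\sigma$ with finite second moment, \ref{A1} gives
\begin{equation}\label{eq:drift}
\|b+K*\sigma\|_{L^2(\sigma)}\le2L\sqrt d+3L\sqrt{m_2(\sigma)}.
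\end{equation}
The bounds on $m_2$ and $d_W$ follow from It\^o's formula and Gr\"onwall's lemma. Conditionally on the Brownian path, $Y_0\mapsto Y_t$ is a diffeomorphism with Jacobian at least $e^{-2Ldt}$. Hence the conditional law of $Y_t$ has entropy at most $\mh[\rho_0]+2Ldt$. We conclude by convexity of $\mh(\cdot|\gamma)=\mh[\cdot]+\frac12m_2(\cdot)+\frac d2\log2\pi$.
\end{proof}

\begin{defn}[Dictionary]\label{def:dict}
A dictionary is a family $\nu_1,\dots,\nu_d$ of Borel probability measures on $C^2(\Rd)$, each invariant under $g\mapsto-g$ and concentrated on functions with $|g|,|\nabla g|,\|D^2g\|\le1$. For $\kappa\ge1$ we set
\[
\mG_j:=\Big\{\int g\diff q(g):\ \mh(q|\nu_j)\le\kappa\Big\}.
\]
\end{defn}

The set $\mG_j$ is symmetric. If $\nu_j$ is uniform on at most $e^\kappa$ functions, then $\mG_j$ is their convex hull. We always take $0<\eps\le1\le\kappa$ and assume one of the following scalings:
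\begin{enumerate}[label=\textbf{(S\arabic*)}]
\item\label{S1} $N\ge\kappa/\eps^3$;
\item\label{S2} each $\nu_j$ is supported on at most $M$ functions, $\kappa\le M$, and $N\ge M/\eps$.
\end{enumerate}

\section{The nonlocal approximating equation}\label{sec:nonlocal}

In this section the dictionary is arbitrary.

\subsection{The regularised score}
We measure the failure of integration by parts by
\[
\mR_j[\mu](g):=\int_\Rd\big(s_j[\mu]\,g+\partial_jg\big)\diff\mu,\qquad
\Lambda_j[\mu]:=\frac1\kappa\log\int\exp\Big(-\frac\kappa\eps\mR_j[\mu](g)\Big)\diff\nu_j(g).
\]
We omit $\mu$ when it is clear, and write $\|s_j\|_\mu$ for the norm in $L^2(\mu)$.

\begin{lem}\label{lem:static}
For every probability measure $\mu$, problem \eqref{eq:score} has a unique minimiser. Moreover $\Lambda_j\ge0$, and
\begin{gather}
\int_\Rd\partial_js_j\diff\mu\le-\|s_j\|_\mu^2-\Lambda_j,\label{eq:stein}\\
|\mR_j(g)|\le\eps(1+\Lambda_j)\qquad\text{for all }g\in\mG_j.\label{eq:residual}
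\end{gather}
\end{lem}
\begin{proof}
For $y\in L^2(\mu)$ let $r(y;g)=\int(yg+\partial_jg)\diff\mu$, and consider
\begin{equation}\label{eq:dual}
y\mapsto\frac12\|y\|_\mu^2+\Psi(y),\qquad\Psi(y):=\frac1\kappa\log\int\exp\Big(-\frac\kappa\eps r(y;g)\Big)\diff\nu_j(g).
\end{equation}
This functional is continuous and strongly convex. Its unique minimiser is characterised by
\begin{equation}\label{eq:EL}
y=\frac1\eps\int g\diff q(g)\quad\mu\text{-a.e.},\qquad
\frac{\diff q}{\diff\nu_j}(g)=\exp\Big(-\frac\kappa\eps r(y;g)-\kappa\Psi(y)\Big).
\end{equation}
Let $q'$ be any competitor in \eqref{eq:score}, and $s'=\eps^{-1}\int g\diff q'$. Using $\frac12s'^2\ge ys'-\frac12y^2$ and then \eqref{eq:DV}, we find
\[
\int\Big(\frac12s'^2+\partial_js'\Big)\diff\mu+\frac{\mh(q'|\nu_j)}\kappa
\ge-\frac12\|y\|_\mu^2+\frac1\eps\int r(y;g)\diff q'+\frac{\mh(q'|\nu_j)}\kappa
\ge-\frac12\|y\|_\mu^2-\Psi(y).
\]
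Equality holds throughout if and only if $q'=q$. Thus $q$ is the unique minimiser, $s_j=y$ in $L^2(\mu)$, and $\Lambda_j=\Psi(y)$. The equality for $q'=q$ and $\mh(q|\nu_j)\ge0$ give \eqref{eq:stein}. Jensen's inequality and the symmetry of $\nu_j$ give $\Lambda_j\ge0$. Finally, if $\bar g=\int g\diff q'$ with $\mh(q'|\nu_j)\le\kappa$, then \eqref{eq:DV} yields $-\frac\kappa\eps\mR_j(\bar g)\le\kappa+\kappa\Lambda_j$. The same holds for $-\bar g$.
\end{proof}

\subsection{Expansion of volume}
For $X=(x^1,\dots,x^N)\in\R^{dN}$, let $\mu_X$ be the empirical measure. Moving one particle changes its velocity both directly and through the fit. The next lemma shows that the second effect is harmless.

\begin{lem}[Divergence estimate]\label{lem:div}
Assume \ref{S1} or \ref{S2}, and fix $j$. The functions $y^i(X):=s_j[\mu_X](x^i)$ are of class $C^1$ on $\R^{dN}$, and
\begin{equation}\label{eq:div}
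\frac1N\sum_{i=1}^N\frac{\partial y^i}{\partial x^i_j}\le3-\frac34\|s_j\|_{\mu_X}^2-\Lambda_j[\mu_X].
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:EL}, the vector $y\in\R^N$ solves
\begin{equation}\label{eq:implicit}
y^i=\frac1\eps\int g(x^i)\diff q(g),\qquad
q\propto\exp\Big(-\frac{\kappa}{\eps N}\sum_{l=1}^N\big(y^lg(x^l)+\partial_jg(x^l)\big)\Big)\nu_j.
\end{equation}
This is the Euler--Lagrange equation of \eqref{eq:dual} regarded as a strongly convex function on $\R^N$, so its solution is unique, also when some particles coincide. Let $g$ have law $q$, and define random vectors $U,\tilde U\in\R^N$ by
\[
U^i=g(x^i)-\E_q\,g(x^i),\qquad\tilde U^i=y^i\,\partial_jg(x^i)+\partial_j^2g(x^i).
\]
With $a=\kappa/(N\eps^2)$, introduce the $N\times N$ matrices
\[
\Gamma=a\,\E_q[UU^{\mathsf T}],\qquad\tilde\Gamma=a\,\E_q[U\tilde U^{\mathsf T}],\qquad S=\mathrm{diag}\big(\partial_js_j(x^i)\big).
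\]
By dominated convergence, the right-hand side of the first equation in \eqref{eq:implicit} is $C^1$ in $(y,X)$. Its derivative in $y$ is $-\Gamma$, and its derivative in $(x^1_j,\dots,x^N_j)$ is $S-\tilde\Gamma$. Since $\Gamma\ge0$, the implicit function theorem shows that $y$ is $C^1$ and that the matrix $J=(\partial y^i/\partial x^l_j)_{i,l}$ equals $(I+\Gamma)^{-1}(S-\tilde\Gamma)$. Setting $\Pi=\Gamma(I+\Gamma)^{-1}\ge0$, we obtain
\begin{equation}\label{eq:trace}
\tr J=N\int\partial_js_j\diff\mu_X-\tr(\Pi S)-\tr\big((I+\Gamma)^{-1}\tilde\Gamma\big).
\end{equation}

Under \ref{S1} we have $\tr\Pi\le\tr\Gamma\le\kappa/\eps^2$. Under \ref{S2} we have $\tr\Pi\le\operatorname{rank}\Gamma\le M$. In both cases
\[
\tr\Pi\le\eps N\qquad\text{and}\qquad\kappa\le\eps N.
\]
As $|\partial_js_j|\le1/\eps$, it follows that $|\tr(\Pi S)|\le N$. Next, $|\tilde U|\le\sqrt N(1+\|s_j\|_{\mu_X})$ and
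\[
a\,\E_q|(I+\Gamma)^{-1}U|^2=\tr\big(\Gamma(I+\Gamma)^{-2}\big)\le\tr\Pi.
\]
The Cauchy--Schwarz inequality therefore gives
\[
\big|\tr\big((I+\Gamma)^{-1}\tilde\Gamma\big)\big|=a\,\big|\E_q[\tilde U\cdot(I+\Gamma)^{-1}U]\big|
\le\frac{\sqrt{\kappa\tr\Pi}}{\eps}\,(1+\|s_j\|_{\mu_X})\le N(1+\|s_j\|_{\mu_X}).
\]
Inserting these bounds and \eqref{eq:stein} into \eqref{eq:trace}, we get $\frac1N\tr J\le2+\|s_j\|_{\mu_X}-\|s_j\|_{\mu_X}^2-\Lambda_j$. This implies \eqref{eq:div}.
\end{proof}

\subsection{Uniform estimates for the particle flow}
The right-hand side of \eqref{eq:ODE} is $C^1$, and it grows at most linearly because $|s_j|\le1/\eps$. It therefore generates a global flow of diffeomorphisms of $\R^{dN}$. From here to the end of Section \ref{sec:local}, $\mu_t$ is the empirical measure of this flow with initial law $\rho_0^{\otimes N}$. For $u\in C^2(\Rd)$ it satisfies
\begin{equation}\label{eq:weak}
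\frac{\diff}{\diff t}\int u\diff\mu_t=\int\mL_tu\diff\mu_t+\int\nabla u\cdot K*(\mu_t-\rho_t)\diff\mu_t-\sum_{j=1}^d\mR_j[\mu_t](\partial_ju).
\end{equation}
In view of \eqref{eq:residual}, the quantity to control is
\[
\mD[\mu]:=\sum_{j=1}^d\Big(\frac12\|s_j[\mu]\|_\mu^2+\Lambda_j[\mu]\Big)\ge0.
\]

\begin{thm}[Main estimate]\label{thm:dissipation}
Assume \ref{A1}, \ref{A2}, and either \ref{S1} or \ref{S2}. For every dictionary and every $T>0$,
\[
\E\int_0^T\mD[\mu_t]\diff t\le C(1+T)\,d.
\]
\end{thm}
\begin{proof}
Let $n=dN$, and let $P=Z^{-1}e^{-\Phi}\diff X$ be the probability measure on $\R^n$ given by
\[
\Phi(X)=n\log\Big(1+\frac{|X|^2}{n}\Big),\qquad Z=(\pi n)^{n/2}\,\frac{\Gamma(n/2)}{\Gamma(n)}.
\]
Here $\Gamma$ is Euler's function, and Stirling's formula gives $Z\le e^{Cn}$. Since $\Phi\le|X|^2$, assumption \ref{A2} implies
\begin{equation}\label{eq:initial}
\mh(\rho_0^{\otimes N}|P)\le N\mh[\rho_0]+Nm_2(\rho_0)+\log Z\le Cn.
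\end{equation}
We also have $|\nabla\Phi|\le\sqrt n$ and $|X||\nabla\Phi|\le2n$.

Write the vector field in \eqref{eq:ODE} as $F=F^0-F^1$, where $F^0$ contains $b$ and $K$, and $F^1$ contains the score. By \ref{A1} and \eqref{eq:drift}, $\dv F^0\ge-2Ln$ and $|F^0|\le2L\sqrt n+3L|X|$. Hence
\[
\dv F^0-F^0\cdot\nabla\Phi\ge-10Ln.
\]
Moreover $|F^1\cdot\nabla\Phi|\le\frac14|F^1|^2+n$ and $|F^1|^2=N\sum_j\|s_j\|_{\mu_X}^2$. Summing \eqref{eq:div} over $j$, we arrive at the pointwise inequality
\[
\dv F-F\cdot\nabla\Phi\ge N\mD[\mu_X]-(10L+4)n.
\]
Let $X_t$ be the flow. By the change of variables $X\mapsto X_T$ and Liouville's formula,
\begin{align*}
1&=\frac1Z\int_{\R^n}e^{-\Phi(X_T)}\det DX_T\diff X
=\int\exp\Big(\int_0^T(\dv F-F\cdot\nabla\Phi)(X_t)\diff t\Big)\diff P\\
&\ge e^{-(10L+4)nT}\int\exp\Big(N\int_0^T\mD[\mu_{X_t}]\diff t\Big)\diff P.
\end{align*}
Now \eqref{eq:DV} and \eqref{eq:initial} give $N\,\E\int_0^T\mD[\mu_t]\diff t\le Cn+(10L+4)nT$.
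\end{proof}

\begin{cor}[Moments and time regularity]\label{cor:moments}
There is a random variable $\mm\ge d$ with $\E\,\mm\le C_Td$ such that, for $\sigma\in\{\mu,\rho\}$ and $t,\tau\in[0,T]$,
\[
m_2(\sigma_t)\le\mm,\qquad d_W^2(\sigma_t,\sigma_\tau)\le\mm\,|t-\tau|.
\]
\end{cor}
\begin{proof}
By \eqref{eq:drift}, $\frac1N\sum_i|\dot x^i|^2\le C(d+m_2(\mu_t)+\mD[\mu_t])$. Gr\"onwall's lemma then bounds $\sup_{t\le T}m_2(\mu_t)$ and $\int_0^T\frac1N\sum_i|\dot x^i|^2\diff t$ by
\[
\mm:=C_T\Big(d+m_2(\mu_0)+\int_0^T\mD[\mu_t]\diff t\Big).
\]
The claim follows from the Cauchy--Schwarz inequality, Theorem \ref{thm:dissipation} and Lemma \ref{lem:rho}.
\end{proof}

\section{Particle approximation for general drifts}\label{sec:general}

\subsection{A dictionary of residual networks}\label{sec:networks}
Let $\mB$ be a finite set of pairs $(b,K)$ satisfying \ref{A1}, and $\mF$ a finite set of functions with $[f]_3\le1$. Fix $T>0$ and $n\in\mathbb N$ with $h:=T/n\le1/L$, and put $t_l=lh$. For $(b,K)\in\mB$ and $y,z\in\Rd$, consider the layer
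\[
\varphi_{y,z}(x)=x+h\,b(x)+h\,K(x-y)+\sqrt{2h}\,z.
\]
A network of depth $k$ is a function $w=f\circ\varphi_{y_k,z_k}\circ\dots\circ\varphi_{y_1,z_1}$ with $f\in\mF$, all of whose layers use the same pair.

\begin{lem}\label{lem:networks}
Every network of depth at most $n$ satisfies $[w]_3\le A$, with $A=e^{14LT}$. If every pair in $\mB$ has the form $(-\nabla V,0)$ with $D^2V\ge\lambda I$, $\lambda>0$, then the same holds with $A=4L^2/\lambda^2$.
\end{lem}
\begin{proof}
Let $a_k=\sup\|D^kw\|$, and suppose that $\|D\varphi\|\le p$ and $\|D^2\varphi\|,\|D^3\varphi\|\le c$. By the chain rule, the first three derivatives of $w\circ\varphi$ are bounded by
\[
pa_1,\qquad p^2a_2+ca_1,\qquad p^3a_3+3pca_2+ca_1.
\]
In general $c=2Lh$ and $p=1+c$, so $[w\circ\varphi]_3\le(1+2Lh)^7[w]_3$. In the convex case $c=Lh$ and $p=1-\lambda h$, with $\lambda\le L$. Then the bounds $a_1\le1$, $a_2\le L/\lambda$, $a_3\le4L^2/\lambda^2$ are preserved.
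\end{proof}

We let $\nu_j$ be the law of $\pm A^{-1}\partial_jw$. The sign, the pair in $\mB$, the function $f\in\mF$ and the depth in $\{0,\dots,n-1\}$ are uniform, the vectors $y_l,z_l$ have law $\gamma$, and all these choices are independent. This dictionary depends neither on $\rho_0$ nor on which element of $\mB$ appears in \eqref{eq:FP}. We set
\[
\mE(t):=\max_{f\in\mF}\Big|\int_\Rd f\diff(\mu_t-\rho_t)\Big|.
\]

\begin{prop}[Duality estimate]\label{prop:duality}
Let $(b,K)\in\mB$. Assume \ref{A2}, \ref{S1} and
\begin{equation}\label{eq:kappa}
\kappa\ge\log(2n|\mB||\mF|)+\sum_{l=0}^{n-1}\mh(\rho_{t_l}|\gamma),
\end{equation}
where the sum may be omitted if $K=0$. Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:duality}
\mE(t)\le\zeta+A\int_0^t\|K*(\mu_\tau-\rho_\tau)\|_{L^1(\mu_\tau)}\diff\tau,
\end{equation}
with a random variable $\zeta$ such that $\E\,\zeta\le CA(1+T)\,d\eps+C_TA\,d^{3/2}\sqrt h$.
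\end{prop}
\begin{proof}
\noindent\underline{Step 1: Test functions.} Fix $f\in\mF$ and $0\le k\le n$. Define $u_k=f$ and, for $l<k$,
\[
u_l(x)=\iint u_{l+1}\big(\varphi_{y,z}(x)\big)\diff\rho_{t_l}(y)\diff\gamma(z).
\]
This is the backward recursion of an Euler scheme with one random partner per step, as in the random batch method \cite{JLL}. Each $u_l$ is an average of networks of depth $k-l$, so $[u_l]_3\le A$.

For $l\ge1$, the function $A^{-1}\partial_ju_l$ is obtained from $\nu_j$ by fixing the four discrete parameters and replacing the Gaussian law of each $y$ by one of the measures $\rho_{t_l},\dots,\rho_{t_{k-1}}$. The replacement is not needed if $K=0$. The relative entropy of the new law of the parameters is at most the right-hand side of \eqref{eq:kappa}, and relative entropy does not increase under push-forward. Hence $A^{-1}\partial_ju_l\in\mG_j$, and \eqref{eq:residual} gives
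\begin{equation}\label{eq:sumres}
\sum_{j=1}^d|\mR_j[\mu_t](\partial_ju_l)|\le A\eps\,(d+\mD[\mu_t]),\qquad1\le l\le k.
\end{equation}

\noindent\underline{Step 2: Consistency in time.} Let $l<k$, $u=u_{l+1}$ and $v=b(x)+K(x-y)$. We expand first in $z$ around $x+hv$, and then in $hv$. Since $\int|z|^3\diff\gamma\le3d^{3/2}$ and $|\nabla\Delta u|\le Ad$,
\[
\Big|\int u(\varphi_{y,z}(x))\diff\gamma(z)-u(x)-h\,v\cdot\nabla u(x)-h\Delta u(x)\Big|\le CA\big((dh)^{3/2}+h^2|v|^2+h^2d|v|\big).
\]
By Lemma \ref{lem:rho}, $\int|v|^2\diff\rho_{t_l}(y)\le C_T(d+|x|^2)$. Therefore
\[
|u_l-u-h\mL_{t_l}u|\le C_TA\,h\sqrt{dh}\,(d+|x|^2).
\]
For $t\in[t_l,t_{l+1}]$ we also have
\[
|\mL_tu-\mL_{t_l}u|\le AL\,d_W(\rho_t,\rho_{t_l})\le C_TA\sqrt{dh},\qquad|\nabla\mL_{t_l}u|\le C_TA\,(d+|x|).
\]
Let $\sigma\in\{\mu,\rho\}$. The gradient bound and Corollary \ref{cor:moments} yield
\[
\Big|\int\mL_{t_l}u\diff(\sigma_t-\sigma_{t_l})\Big|\le C_TA\,(d+\sqrt\mm)\sqrt{\mm h}\le C_TA\sqrt{dh}\,\mm.
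\]
Combining these estimates, we obtain
\begin{equation}\label{eq:consistency}
\Big|\int(u_l-u_{l+1})\diff\sigma_{t_l}-\int_{t_l}^{t_{l+1}}\!\!\int\mL_tu_{l+1}\diff\sigma_t\diff t\Big|\le C_TA\,h\sqrt{dh}\,\mm.
\end{equation}

\noindent\underline{Step 3: Summation.} We test \eqref{eq:weak} and \eqref{eq:FP} with $u_{l+1}$ on $[t_l,t_{l+1}]$, subtract, and use \eqref{eq:sumres} and \eqref{eq:consistency}. This bounds the increments of $l\mapsto\int u_l\diff(\mu_{t_l}-\rho_{t_l})$. Summing over $l<k$,
\begin{align*}
\Big|\int f\diff(\mu_{t_k}-\rho_{t_k})\Big|\le{}&\Big|\int u_0\diff(\mu_0-\rho_0)\Big|+A\eps\int_0^T(d+\mD[\mu_t])\diff t+C_TA\sqrt{dh}\,\mm\\
&+A\int_0^{t_k}\|K*(\mu_t-\rho_t)\|_{L^1(\mu_t)}\diff t.
\end{align*}
As $f$ and $k$ vary, $u_0$ ranges over at most $(n+1)|\mF|\le e^\kappa$ deterministic $A$-Lipschitz functions. By Lemma \ref{lem:sampling} and \ref{S1}, the maximum of the first term has expectation at most $CA\sqrt{\kappa d/N}\le CAd\eps$. Replacing $t_k$ by $t\in[t_k,t_{k+1}]$ on the left costs at most $2\sqrt{\mm h}$. Theorem \ref{thm:dissipation} and Corollary \ref{cor:moments} now give the result.
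\end{proof}

\subsection{Convergence with polynomially many particles}
From now on we take $n=\lceil C_Td/\eps^2\rceil$, with $C_T$ so large that $n\ge2$, $h\le1/L$, and the bound in Proposition \ref{prop:duality} becomes
\begin{equation}\label{eq:zeta}
\E\,\zeta\le CA(1+T)\,d\eps.
\end{equation}

\begin{thm}[Particle approximation of the Fokker--Planck equation]\label{thm:general}
Consider the dictionary of Section \ref{sec:networks}, with $\kappa=\log(2n|\mB||\mF|)$ and $N\ge\kappa/\eps^3$. For every $(b,0)\in\mB$ and every $\rho_0$ satisfying \ref{A2},
\[
\E\sup_{t\le T}\mE(t)\le CA(1+T)\,d\eps.
\]
In particular, for $\delta\in(0,1)$ and a suitable choice of $\eps$, statement \eqref{eq:main} holds with $C=C(L,T)$.
\end{thm}
\begin{proof}
The integral in \eqref{eq:duality} vanishes, so the first claim is \eqref{eq:zeta}. For the second, take $\eps=\delta/(CA(1+T)d)$ and note that $\log n\le C(L,T)\log(2d/\delta)$.
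\end{proof}

When $K\ne0$ the backward equation depends on the unknown solution. The dictionary does not need to know it, and the price is the sum in \eqref{eq:kappa}.

\begin{thm}[Particle approximation of the McKean--Vlasov equation]\label{thm:MV}
Given $\mB$, $\mF$, $T$ and $\delta\in(0,1)$, there are a dictionary of residual networks and parameters $\eps,\kappa$ with the following property. If
\[
N\ge C(L,T)\Big(\frac{d^3}{\delta^3}\log(|\mB||\mF|)+\frac{d^7}{\delta^5}\Big),
\]
then $\E\sup_{t\le T}\mE(t)\le\delta$ for every $(b,K)\in\mB$ and every $\rho_0$ satisfying \ref{A2}.
\end{thm}
\begin{proof}
Take a $\frac12$-net of the unit sphere with at most $5^d$ points $\omega$, and an $\eps$-net of the ball $\{|x|\le1/\eps\}$ with at most $(3/\eps^2)^d$ points $\bar x$. Enlarge $\mF$ by the functions $L^{-1}\omega\cdot K(\bar x-\cdot)$, for all these points and all $K$ occurring in $\mB$. We use the dictionary and the error $\mE$ of the enlarged family. By Lemma \ref{lem:rho} and the choice of $n$, condition \eqref{eq:kappa} holds with
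\[
\kappa=2\log(|\mB||\mF|)+C_T\,d^2/\eps^2,
\]
where $|\mF|$ is the original cardinality.

The field $K*(\mu_t-\rho_t)$ is $2L$-Lipschitz, so on the ball its length is at most $2L\mE(t)+2L\eps$. Everywhere its length is at most $L\,d_1(\mu_t,\rho_t)\le2L\sqrt\mm$, and $\mu_t(|x|>1/\eps)\le\eps\sqrt\mm$. Hence
\[
\|K*(\mu_t-\rho_t)\|_{L^1(\mu_t)}\le2L\mE(t)+4L\eps\mm.
\]
By \eqref{eq:duality} and Gr\"onwall's lemma, $\sup_{t\le T}\mE(t)\le(\zeta+4ALT\eps\mm)e^{2ALT}$. The expectation of the right-hand side is at most $C(L,T)d\eps$. We choose $\eps$ so that this equals $\delta$. The assumption on $N$ then implies \ref{S1}.
\end{proof}

A natural way to compare a point cloud with a measure in high dimension is through all its one-dimensional projections. We set
\[
d_{\mathrm{sl}}(\mu,\rho):=\sup\Big\{\int_\Rd\phi(\omega\cdot x)\diff(\mu-\rho)(x):\ |\omega|=1,\ \mathrm{Lip}(\phi)\le1\Big\}.
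\]

\begin{cor}[Projections and sampling]\label{cor:sliced}
Let $\delta\in(0,1)$. In each of the following cases there are a dictionary and parameters $\eps,\kappa$ for which the conclusion holds for every pair in $\mB$ and every $\rho_0$ satisfying \ref{A2}.
\begin{enumerate}[label=(\roman*)]
\item If $N\ge C(L,T)\,d^7\delta^{-15}\log(2|\mB|)$, then $\E\sup_{t\le T}d_{\mathrm{sl}}(\mu_t,\rho_t)\le\delta$.
\item Suppose that all pairs in $\mB$ have the form $(-\nabla V,0)$ with $D^2V\ge\lambda I$, $\lambda>0$, and let $\pi\propto e^{-V}$. If
\[
N\ge C(L,\lambda)\,d^4\delta^{-11}\log^4(2d/\delta)\log(2|\mB|),
\]
then $\E\,d_{\mathrm{sl}}(\mu_T,\pi)\le\delta$ at a time $T\le C(L,\lambda)\log(2d/\delta)$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Take the family $\mF$ of Lemma \ref{lem:ridge} with $m=d$ and $\eta=\delta/C(L,T)$. Apply Theorem \ref{thm:MV} with accuracy $\eta^3$, and use Corollary \ref{cor:moments} for the second moments.

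(ii) Here constants also depend on $\lambda$. We have $x\cdot\nabla V(x)\ge\lambda|x|^2-L\sqrt d\,|x|$. Since $\int x\cdot\nabla V\diff\pi=d$, this gives $m_2(\pi)\le Cd$. By synchronous coupling, $d_W(\rho_T,\pi)\le Ce^{-\lambda T}\sqrt d\le\delta/2$ for $T=C\log(2d/\delta)$. In particular $m_2(\rho_T)\le Cd$. The same inequality for $x\cdot\nabla V$ gives
\[
\frac{\diff}{\diff t}m_2(\mu_t)\le\frac{L^2d+2\mD[\mu_t]}{\lambda},\qquad\text{hence}\qquad\E\,m_2(\mu_T)\le C(1+T)d.
\]
Take $\mF$ from Lemma \ref{lem:ridge} with $m=(1+T)d$ and $\eta=\delta/C$. Apply Theorem \ref{thm:general} with $A=4L^2/\lambda^2$ and $\eps=\eta^3/((1+T)d)$. We get $\E\,d_{\mathrm{sl}}(\mu_T,\rho_T)\le\delta/2$. Finally, $\kappa\le\log|\mB|+Cd\delta^{-2}\log(2d/\delta)$, so the assumption on $N$ implies \ref{S1}.
\end{proof}

\begin{rem}
Ellipticity has not been used. If $\Delta$ is replaced by $\sum_{j\in J}\partial_j^2$, set $s_j=0$ and omit the $j$-th component of $z$ for $j\notin J$. The proofs of Theorems \ref{thm:general} and \ref{thm:MV} are unchanged, so these theorems also cover kinetic Fokker--Planck equations.
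\end{rem}

\section{Extension to local interactions}\label{sec:local}

In this section $K=0$. The bound of Theorem \ref{thm:dissipation} is of order one per coordinate. We use it to remove $d$ from the number of particles, for errors averaged over the sites.

\subsection{Smooth drifts on graphs of bounded degree}
Consider a graph on $\{1,\dots,d\}$, with closed balls $B_r(i)$. We write $x_B=(x_l)_{l\in B}$ and assume:
\begin{enumerate}[label=\textbf{(A\arabic*)},start=3]
\item\label{A3} for every $j$, $|B_1(j)|\le L$ and $b_j$ depends only on $x_{B_1(j)}$.
\end{enumerate}
Given $r\ge2$ and $0<\eta\le1/3$, let $\nu_j$ be the law of
\begin{equation}\label{eq:bump}
x\mapsto\pm\eta^2\exp\Big(-\frac{|x_{B_r(i)}-y|^2}{2\eta^2}\Big).
\end{equation}
Here the sign is uniform, $i$ is uniform in $B_r(j)$, and $y$ is uniform in $Q_i=[-\eta^{-2},\eta^{-2}]^{B_r(i)}$. This dictionary depends on the graph but not on the drift. We set
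\[
p=\max_i|B_{r+1}(i)|\le L^{r+1},\qquad\kappa=1+\log p,\qquad\eps=\eta^{3p+3},
\]
and denote by $\sigma^{(i)}$ the marginal of a measure $\sigma$ on the coordinates in $B_1(i)$.

\begin{thm}[Dimension-free approximation of local marginals]\label{thm:local}
Assume \ref{A1}--\ref{A3}. There is $C_0=C_0(L,T)$ such that the following holds. Let $\delta\in(0,1/2)$, $r=\lceil C_0\log(1/\delta)\rceil$, $\eta=\delta^3/(C_0p^2)$ and $N\ge\kappa/\eps^3$. Then
\[
\frac1d\sum_{i=1}^d\E\sup_{t\le T}d_1\big(\mu_t^{(i)},\rho_t^{(i)}\big)\le\delta.
\]
In particular, the required number of particles is bounded in terms of $L$, $T$ and $\delta$ only.
\end{thm}
\begin{proof}
In this proof $C$ depends on $L$ and $T$. Fix $i$, and put
\[
B=B_r(i),\qquad m_i(\tau)=p+\int|x_{B_{r+1}(i)}|^2\diff(\mu_\tau+\rho_\tau).
\]
Each coordinate lies in at most $p$ of the balls $B_{r+1}(i)$, so Corollary \ref{cor:moments} gives $\frac1d\sum_i\E\,m_i(\tau)\le Cp$. Let $t\le T$, and let $f$ be a function of $x_{B_1(i)}$ with $[f]_3\le1$.

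\medskip
\noindent\underline{Step 1: Localisation.} Let $P_B$ be the orthogonal projection on the coordinates in $B$, and $\tilde b=P_B\circ b\circ P_B$. Let $\tilde Y^x$ be the diffusion with generator $\Delta+\tilde b\cdot\nabla$ started at $x$, and set $u(\tau,x)=\E f(\tilde Y^x_{t-\tau})$. Then $u$ depends only on $(\tau,x_B)$ and is a classical solution of $\partial_\tau u+\Delta u+\tilde b\cdot\nabla u=0$, see \cite[Chapter 5]{Fri}. Differentiating the flow three times gives $[u(\tau)]_3\le C$.

We use a propagation bound of Lieb--Robinson type \cite{LR}. The Jacobian $\mathcal J$ of $x\mapsto\tilde Y^x$ solves $\dot{\mathcal J}=D\tilde b\,\mathcal J$. The $k$-th term of its Picard series has norm at most $(LT)^k/k!$, and by \ref{A3} its entries vanish between sites at distance larger than $k$. Hence, for $l$ at distance $r$ from $i$,
\[
|\partial_lu|\le\omega_r:=\sum_{k\ge r-1}\frac{(LT)^k}{k!}.
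\]
For such $l$ we have $|b_l-\tilde b_l|\le L|x_{B_{r+1}(i)}|$, while $b_l=\tilde b_l$ for $l\in B_{r-1}(i)$. Testing \eqref{eq:weak} and \eqref{eq:FP} with $u$, we obtain
\begin{equation}\label{eq:localdual}
\Big|\int f\diff(\mu_t-\rho_t)\Big|\le CI_i+\int_0^t\Big(Cp\,\omega_r\,m_i(\tau)+\sum_{j\in B}|\mR_j[\mu_\tau](\partial_ju(\tau))|\Big)\diff\tau,
\end{equation}
where $I_i$ is the $d_1$ distance between the marginals of $\mu_0$ and $\rho_0$ on $B$.

\medskip
\noindent\underline{Step 2: Approximation by bumps.} Fix $j\in B$ and $\tau$, and let $g=\partial_ju(\tau)/C$, viewed as a function on $\R^B$. We may assume that $|g|\le1$ and that $g$ and $\partial_jg$ are $1$-Lipschitz. Let $G_\eta$ be the Gaussian density on $\R^B$ with covariance $\eta^2I$, and $\tilde g=(g\mathbf 1_{Q_i})*G_\eta$.

In \eqref{eq:bump}, fix the index to be $i$, keep $y$ uniform, and choose the sign $+$ with probability $(1+g(y))/2$. This law has density at most $2p\le e^\kappa$ with respect to $\nu_j$. Its mean is $\tilde g/c$, where
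\[
c=(2\eta^{-2})^{|B|}\,\eta^{-2}\,(2\pi\eta^2)^{-|B|/2}\le\eta^{-3p-2}.
\]
Thus $\tilde g/c\in\mG_j$, and \eqref{eq:residual} gives $|\mR_j(\tilde g)|\le\eta(1+\Lambda_j)$.

Next, $g-\tilde g=(g-g*G_\eta)+(g\mathbf 1_{Q_i^c})*G_\eta$. The first term and its $j$-th derivative are bounded by $\eta\sqrt p$. By the Cauchy--Schwarz and Chebyshev inequalities, the second term and its $j$-th derivative are bounded by
\[
\eta^{-1}(\mathbf 1_{Q_i^c}*G_\eta)^{1/2}\le\eta\,(p+|x_B|^2)^{1/2}.
\]
Therefore $|\mR_j(g-\tilde g)|\le2\eta(1+\|s_j\|_{\mu_\tau})\sqrt{m_i}$. Altogether,
\begin{equation}\label{eq:localres}
|\mR_j[\mu_\tau](\partial_ju(\tau))|\le C\eta\,\big(m_i(\tau)+\|s_j\|_{\mu_\tau}^2+\Lambda_j[\mu_\tau]\big).
\end{equation}

\noindent\underline{Step 3: The initial error.} Divide $Q_i$ into at most $\eta^{-4p}$ cubes $Q$ of side at most $\eta$. A $1$-Lipschitz function vanishing at the origin oscillates by at most $\eta\sqrt p$ on each cube. It is bounded by $\eta^{-2}\sqrt p$ on $Q_i$ and by $\eta^2|x_B|^2$ outside $Q_i$. Moreover,
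\[
\E\sum_Q|(\mu_0-\rho_0)(x_B\in Q)|\le\sqrt{\eta^{-4p}/N}\le\eta^3.
\]
Hence $\E\,I_i\le3\eta\sqrt p+\eta^2\,\E\,m_i(0)$.

\medskip
\noindent\underline{Step 4: Averaging.} The bound obtained from \eqref{eq:localdual} and \eqref{eq:localres} is uniform in $f$ and $t$. Each $j$ lies in at most $p$ of the balls $B_r(i)$, so Theorem \ref{thm:dissipation} yields
\[
\frac1d\sum_{i=1}^d\E\sup_{t\le T}\sup_f\Big|\int f\diff(\mu_t-\rho_t)\Big|\le Cp^2(\omega_r+\eta)\le C(e^{-r}+p^2\eta).
\]
In the last step we used $p\le L^{r+1}$ and the factorial decay of $\omega_r$. For $0<\delta'\le1$, mollification shows that a $1$-Lipschitz function of at most $L$ variables is uniformly within $\delta'$ of a function $f$ with $[f]_3\le C/\delta'^2$. We take $\delta'=\delta/4$ and then $C_0$ large.
\end{proof}

On a subgraph of the lattice $\mathbb Z^k$ we have $p\le(2r+3)^k$, so $N=\exp(C(L,T,k)\log^{k+1}(1/\delta))$ particles suffice. For trigonometric interactions the bound becomes polynomial, as we now show.

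\subsection{Trigonometric potentials}
Let $R\ge1$, $\beta>0$, and let $\mA\subset\mathbb Z^d\setminus\{0\}$ be finite. We take $b=-\nabla V$, where
\begin{equation}\label{eq:trig}
V(x)=\sum_{\alpha\in\mA}J_\alpha\cos(\alpha\cdot x+c_\alpha).
\end{equation}
Writing $|\cdot|_1$ for the $\ell^1$ norm, we assume that, for all $\alpha\in\mA$ and all $j$,
\begin{equation}\label{eq:trigass}
|\alpha|_1\le R,\qquad|\{\alpha\in\mA:\alpha_j\ne0\}|\le R,\qquad\sum_{\alpha\in\mA}|J_\alpha||\alpha_j|\le\beta.
\end{equation}
This includes the XY model on any graph of bounded degree, with couplings of either sign. Some $J_\alpha$ may vanish, so other local modes of interest can be included in $\mA$. Since $\sum_\alpha|J_\alpha|(\alpha\cdot v)^2\le R\beta|v|^2$, assumption \ref{A1} holds for $L\ge R^3\beta$. We denote by $\pi\propto e^{-V}$ the Gibbs measure on the torus $(\R/2\pi\mathbb Z)^d$, and measure errors by
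\[
\mathrm{err}(\mu,\rho):=\frac1d\sum_{\alpha\in\mA}\Big|\int e^{i\alpha\cdot x}\diff\mu-\int e^{i\alpha\cdot x}\diff\rho\Big|.
\]

Call two elements of $\mA$ neighbours if their supports meet. Each element has at most $R^2$ neighbours, including itself. Let $\Xi_k(\alpha)$ be the set of sums $\pm\alpha^1\pm\dots\pm\alpha^l$ with $1\le l\le k$ and $\alpha^1=\alpha$, in which every later term is a neighbour of an earlier one. By exploring a spanning tree, such a sum can be encoded as a walk of $2k-2$ steps between neighbours, with a mark in $\{0,+,-\}$ at each position. Hence $|\Xi_k(\alpha)|\le(3R^2)^{2k}$. We let $\nu_j$ be uniform on the functions
\[
\pm(Rk)^{-2}\cos(\xi\cdot x),\quad\pm(Rk)^{-2}\sin(\xi\cdot x),\qquad\xi\in\bigcup_{\alpha:\,\alpha_j\ne0}\Xi_k(\alpha),
\]
with $\nu_j=\delta_0$ if there are none. We take
\[
M=4R(3R^2)^{2k},\qquad\kappa=\log M,\qquad\eps=M/N,
\]
and fix $\Theta=\Theta(R)\ge e$ such that $2(Rk)^3R^{2k}M\le\Theta^k$ for all $k\ge1$.

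\begin{thm}[Dimension-free algebraic rates]\label{thm:trig}
Assume \eqref{eq:trig}, \eqref{eq:trigass} and \ref{A2}. Let $N$ be large enough that the integer $k$ below is positive.
\begin{enumerate}[label=(\roman*)]
\item For any $\beta$, take $k=\lfloor\log N/(4\log\Theta)\rfloor$. Then, for all $T>0$,
\[
\E\sup_{t\le T}\mathrm{err}(\mu_t,\rho_t)\le C(L,R,\beta,T)\,N^{-a},\qquad a=\frac{\exp(-e\beta RT)}{4\log\Theta}.
\]
\item If $\beta<1$, take $k=\lfloor\log N/\log(\Theta/\beta)\rfloor$. Then, for all $T\ge1$,
\[
\frac1T\int_0^T\E\,\mathrm{err}(\mu_t,\pi)\diff t\le C(L,R,\beta)\Big(\frac1T+N^{-\theta}\Big),\qquad\theta=\frac{\log(1/\beta)}{\log(\Theta/\beta)}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
In both cases $M\le\Theta^k\le N$, so $\eps\le1$ and \ref{S2} holds. Let $e_\xi(x)=e^{i\xi\cdot x}$. The generator acts on these functions by
\begin{equation}\label{eq:fourier}
\mL e_\xi=-|\xi|^2e_\xi+\frac12\sum_{\alpha'\in\mA}J_{\alpha'}(\alpha'\cdot\xi)\big(e^{ic_{\alpha'}}e_{\xi+\alpha'}-e^{-ic_{\alpha'}}e_{\xi-\alpha'}\big).
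\end{equation}
The absolute values of the coefficients in the sum add up to at most $\beta|\xi|_1$. If $\xi\in\Xi_l(\alpha)$, then $|\xi|_1\le Rl$ and only frequencies in $\Xi_{l+1}(\alpha)$ occur.

If $\xi\in\Xi_k(\alpha)$ and $\xi_j\neq0$, we can reorder the terms of $\xi$ so that the first has $j$ in its support. So the frequency $\xi$ appears in $\nu_j$. By \eqref{eq:residual},
\[
\sum_{j=1}^d|\mR_j[\mu_t](\partial_je_\xi)|\le\varrho_\alpha(t):=2(Rk)^3\eps\sum_{j\in S(\alpha)}(1+\Lambda_j[\mu_t]),
\]
where $S(\alpha)$ is the union of the supports of the elements of $\Xi_k(\alpha)$. Each $j$ belongs to $S(\alpha)$ for at most $R^{2k}$ elements $\alpha$. Theorem \ref{thm:dissipation} therefore gives
\begin{equation}\label{eq:trigres}
\frac1d\sum_{\alpha\in\mA}\E\int_0^T\varrho_\alpha\diff t\le C(1+T)\frac{\Theta^k}{N}.
\end{equation}
We also note that $|\mA|\le Rd$.

(i) Let $z_t(\xi)=\int e_\xi\diff(\mu_t-\rho_t)$. For fixed $\alpha$, let $E_l(t)=\max_{\xi\in\Xi_l(\alpha)}|z_t(\xi)|\le2$. By \eqref{eq:weak}, \eqref{eq:fourier} and Duhamel's formula, for $l<k$,
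\[
E_l(t)\le\zeta_\alpha+\beta Rl\int_0^tE_{l+1}\diff\tau,\qquad\zeta_\alpha:=E_k(0)+\int_0^T\varrho_\alpha\diff t.
\]
Lemma \ref{lem:hierarchy} gives $\sup_{t\le T}|z_t(\alpha)|\le3e\,(\zeta_\alpha+e^{-k})^{\exp(-e\beta RT)}$. Since $\E|z_0(\xi)|\le N^{-1/2}$, estimate \eqref{eq:trigres} yields
\[
\frac1d\sum_{\alpha\in\mA}\E(\zeta_\alpha+e^{-k})\le C\big(\Theta^kN^{-1/2}+e^{-k}\big)\le CN^{-1/(4\log\Theta)},
\]
with $C=C(L,R,\beta,T)$. We conclude by H\"older's inequality.

(ii) Now let $z_t(\xi)=\int e_\xi\diff\mu_t-\int e_\xi\diff\pi$ and $I_l=\max_{\xi\in\Xi_l(\alpha)}\int_0^T|z_t(\xi)|\diff t$. Since $\int\mL e_\xi\diff\pi=0$, the same Duhamel formula applies, and we integrate it in time. We have $z_t(0)=0$, and $|\xi|^2\ge|\xi|_1\ge1$ for $\xi\in\mathbb Z^d\setminus\{0\}$. Hence
\[
I_l\le2+\int_0^T\varrho_\alpha\diff t+\beta I_{l+1}\quad\text{for }l<k,\qquad I_k\le2T.
\]
It follows that $I_1\le(1-\beta)^{-1}(2+\int_0^T\varrho_\alpha\diff t)+2T\beta^{k-1}$. We sum over $\alpha$ and use \eqref{eq:trigres}, together with $\Theta^k/N\le\beta^k\le\beta^{-1}N^{-\theta}$.
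\end{proof}

\begin{rem}
By \eqref{eq:fourier}, $|\int e_\alpha\diff\pi|\le\beta$. So $N$ independent samples from $\pi$ integrate $e_\alpha$ with a root mean square error of at least $\sqrt{(1-\beta^2)/N}$. In part (ii) we have $\theta>1/2$ as soon as $\beta<1/\Theta$, and $\theta\to1$ as $\beta\to0$. The absolute value is inside the time integral, so this accuracy is that of a single configuration of $N$ points at a typical time.
\end{rem}

\section{A lower bound for the blob method}\label{sec:lower}

Let $\chi$ be a positive, radial probability density of class $C^1$ such that
\begin{equation}\label{eq:kernel}
m_2(\chi)\int_\Rd\frac{|\nabla\chi|^2}{\chi}\diff x\le Qd^2.
\end{equation}
The left-hand side is invariant under dilations, so the bandwidth is arbitrary. The two globally supported kernels of \cite{CESW} satisfy \eqref{eq:kernel}. For the Gaussian, $Q=1$. For $\chi\propto e^{-\langle x\rangle}$, with $\langle x\rangle=\sqrt{1+|x|^2}$, we have $|\nabla\chi|\le\chi$. Integrating by parts against the fields $x$ and $x\langle x\rangle$ gives $\int\langle x\rangle\chi\le d+1$ and $m_2(\chi)\le(d+1)^2$. So we may take $Q=4$. The particle system associated with \eqref{eq:blob} is
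\begin{equation}\label{eq:blobODE}
\dot x^i=-\int_\Rd\chi(y-x^i)\,\nabla\log(\chi*\mu_t)(y)\diff y,\qquad\mu_t=\frac1N\sum_{i=1}^N\delta_{x^i(t)}.
\end{equation}
The next result is an analogue of the variance collapse of Stein variational gradient descent \cite{Ba}. Recall that $\frac{\diff}{\diff t}m_2(\rho_t)=2d$ for the heat equation.

\begin{thm}[Curse of dimensionality for the blob method]\label{thm:lower}
Under \eqref{eq:kernel}, every solution of \eqref{eq:blobODE} satisfies
\begin{equation}\label{eq:virial}
\frac{\diff}{\diff t}m_2(\mu_t)\le\sqrt{32\,Q\,d\log(2N)}.
\end{equation}
In particular, let $\rho$ solve the heat equation with $\rho_0=\gamma$, and draw the initial positions from $\gamma$. If $2N\le e^{d/(512Q)}$, then at time $t=1$
\[
\frac1d\sum_{j=1}^d\E\int_\Rd\cos x_j\diff(\mu_1-\rho_1)\ge\frac18.
\]
\end{thm}
\begin{proof}
Fix $t$. Let $X\sim\mu_t$ and $Z\sim\chi$ be independent, and $Y=X+Z$. Given $Y$, let $X'$ be a conditionally independent copy of $X$. With $\psi=\nabla\chi/\chi$, we have $\nabla\log(\chi*\mu_t)(Y)=\E[\psi(Z)|Y]$ and $\E[X\cdot\psi(Z)]=0$. Therefore
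\[
\frac12\frac{\diff}{\diff t}m_2(\mu_t)=-\E\big[X\cdot\E[\psi(Z)|Y]\big]=-\E[X'\cdot\psi(Z)]=\E[(X-X')\cdot\psi(Z)].
\]
Moreover, $\E|X-X'|^2=2\,\E|X-\E[X|Y]|^2\le2\,\E|X-Y|^2=2m_2(\chi)$.

The vector $\psi(Z)$ is parallel to $\omega=Z/|Z|$, which is uniform on the sphere and independent of $(X,|\psi(Z)|)$. The vector $X-X'$ is parallel to one of $N$ unit vectors $v_1,\dots,v_N$ determined by $X$. For a fixed unit vector $v$, the even moments of $\sqrt d\,\omega\cdot v$ are bounded by those of a standard Gaussian. So $\E\exp(d(\omega\cdot v)^2/4)\le\sqrt2$, and Jensen's inequality gives $\E\max_l(\omega\cdot v_l)^2\le\frac4d\log(2N)$. By the Cauchy--Schwarz inequality,
\[
\E[(X-X')\cdot\psi(Z)]\le\Big(2m_2(\chi)\;\E|\psi(Z)|^2\;\frac4d\log(2N)\Big)^{1/2}\le\sqrt{8\,Q\,d\log(2N)}.
\]
This proves \eqref{eq:virial}. Under the condition on $N$ it implies $\E\,m_2(\mu_1)\le5d/4$. Since $\cos x_j\ge1-x_j^2/2$, we get $\frac1d\sum_j\E\int\cos x_j\diff\mu_1\ge3/8$. On the other hand, $\int\cos x_j\diff\rho_1=e^{-3/2}<1/4$.
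\end{proof}

For the same equation, initial datum and observables, Theorems \ref{thm:local} and \ref{thm:trig} give any prescribed accuracy with $N$ independent of $d$.

\appendix
\section{Auxiliary results}\label{sec:appendix}

\subsection{Finite families of observables}

\begin{lem}\label{lem:sampling}
Let $u_1,\dots,u_m$ be $A$-Lipschitz, and let $\mu_0$ be the empirical measure of $N$ independent samples from $\rho_0$. Then
\[
\E\max_{k\le m}\Big|\int u_k\diff(\mu_0-\rho_0)\Big|\le2A\sqrt{\frac{2\log(2m)\,m_2(\rho_0)}{N}}.
\]
\end{lem}
\begin{proof}
This is a standard argument, see \cite{BLM}. We may assume $u_k(0)=0$. By symmetrisation, the left-hand side is at most $2\,\E\max_k|\frac1N\sum_i\sigma_iu_k(x^i)|$, with independent uniform signs $\sigma_i$. Given the points, each sum is sub-Gaussian with variance factor $v=A^2m_2(\mu_0)/N$. The conditional expectation of the maximum is therefore at most $\sqrt{2v\log(2m)}$. We conclude by Jensen's inequality.
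\end{proof}

\begin{lem}\label{lem:ridge}
Let $0<\eta\le1\le m$. There is a finite family $\mF$ of functions with $[f]_3\le1$ such that $\log|\mF|\le Cm/\eta^2+d\log(3\sqrt m/\eta)$ and, for all $\mu,\rho$ with finite second moments,
\[
d_{\mathrm{sl}}(\mu,\rho)\le\frac{C}{\eta^2}\max_{f\in\mF}\Big|\int f\diff(\mu-\rho)\Big|+C\eta\Big(1+\frac{m_2(\mu)+m_2(\rho)}{m}\Big).
\]
Here $C$ is an absolute constant.
\end{lem}
\begin{proof}
Let $R=\eta\lceil m/\eta^2\rceil$. Consider the continuous functions on $\R$ that vanish at $0$, have slope $\pm1$ on each interval of the grid $\eta\mathbb Z$ in $[-R,R]$, and have slope $0$ outside. There are $2^{2R/\eta}$ of them. Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$. Choosing the slopes successively, we find one of these functions that is within $\eta$ of $\phi$ at all grid points in $[-R,R]$. Its mollification $\tilde\phi$ at scale $\eta$ satisfies
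\[
[\tilde\phi]_3\le C/\eta^2,\qquad|\phi(\tau)-\tilde\phi(\tau)|\le3\eta+\tau^2/R\le3\eta+\eta\tau^2/m.
\]
Take also an $\eta/\sqrt m$-net of the unit sphere, with at most $(3\sqrt m/\eta)^d$ points. Replacing $\omega$ by the nearest point $\tilde\omega$ of the net changes $\phi(\omega\cdot x)$ by at most $\eta(1+|x|^2/m)$. The functions $C^{-1}\eta^2\tilde\phi(\tilde\omega\cdot x)$ form the required family.
\end{proof}

\subsection{A bounded hierarchy}
An exponent of the following form also appears in cluster expansions for quantum spin systems \cite{WA}.

\begin{lem}\label{lem:hierarchy}
Let $c>0$, $\zeta\ge0$, and let $E_1,\dots,E_k:[0,T]\to[0,2]$ be continuous. Assume that $E_l(t)\le\zeta+cl\int_0^tE_{l+1}\diff\tau$ for $l<k$. Then $\sup_{t\le T}E_1(t)\le3e\,(\zeta+e^{-k})^{\exp(-ecT)}$.
\end{lem}
\begin{proof}
We may assume $\zeta+e^{-k}<1$. Set
\[
\psi(t)=-e^{-ect}\log(\zeta+e^{-k})\in(0,k],\qquad F_l(t)=3e^{l-\psi(t)}.
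\]
It suffices to show that $E_l<F_l$ on $[0,T]$ for all $l$. We have $F_k\ge3>E_k$ at all times, and $E_l(0)\le\zeta<F_l(0)$ for $l<k$. Suppose that $t_*$ is the first time at which $E_l=F_l$ for some $l$. Then $F_l(t_*)\le2$, so $l<\psi(t)$ for all $t\le t_*$. On $[0,t_*]$ we therefore have $clE_{l+1}\le clF_{l+1}\le ec\,\psi F_l=F_l'$. Hence $E_l(t_*)\le\zeta+F_l(t_*)-F_l(0)<F_l(t_*)$, a contradiction.
\end{proof}

\end{document}
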